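\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\title[The classifying space of long submanifolds]{The space of taut sections
and the classifying space of the space of long submanifolds in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

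\begin{document}

\begin{abstract}
We determine the classifying space of the topological monoid of long taut
$2n$--dimensional submanifolds of $\R^{2n+2}$ for $n\ge2$; it is weakly homotopy
equivalent to $\Omega^{2n+1}(S^{2n+2}\vee S^{2n+3}\vee S^{4n+3})$.
This follows from a stable $h$--principle for nonsingular zero sets of even
dimension, which holds in every codimension at least two and in every compact
connected ambient manifold with boundary.
The proof combines a manifold space model in the style of S.~Galatius and
O.~Randal-Williams with a nilpotence estimate for ambient surgeries.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
A \emph{long submanifold} of $\R^d$ is a properly embedded smooth submanifold
that agrees with a fixed linear subspace outside a compact set.
Long submanifolds can be placed side by side, and so they form a topological
monoid.
This monoid is hardest to study in codimension two, where the convergence
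theorem of embedding calculus does not apply, and it is natural to ask for its
classifying space instead.
For long knots in $\R^3$, Moriya and Sakai \cite{MS} described the classifying
space as a space of $1$--manifolds, and thereby proved a conjecture of Mostovoy
\cite{Mos}.
Its homotopy type can be read off from a theorem of Budney \cite{Bud}, which
rests on $3$--manifold topology.
Nothing of this kind is available in higher dimensions, where spaces of long
knots of codimension two can have infinite dimensional rational homotopy groups
(Irikura \cite{Iri}).

In even dimensions the question turns out to have a complete answer, once the
submanifolds are allowed to carry handles of the middle dimension.
Let $n\ge2$. A long submanifold $W^{2n}\subset\R^{2n+2}$ is \emph{taut} if $W$ is
$(n-1)$--connected and its complement has the homotopy groups of a circle in
degrees $\le n$.
Let $\M$ be the monoid of long taut submanifolds, and let $\U_g\subset\M$ be the
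component of the unknotted $\R^{2n}\,\sharp\,g(S^n\times S^n)$.

\begin{thm}[Corollary~\ref{cor:codim2}]\label{thm:intro1}
Put $F=S^{2n+2}\vee S^{2n+3}\vee S^{4n+3}$.
The classifying space $B\M$ is weakly homotopy equivalent to $\Omega^{2n+1}F$,
and
\[
 \colim_{g\to\infty}H_*(\U_g;\Z)\cong H_*(\Omega_0^{2n+2}F;\Z).
\]
\end{thm}

For example, the stable first homology of $\U_g$ is $\Z\oplus\Z/2$, and the
stable Betti numbers grow exponentially.
The case of $4$--manifolds in $\R^6$ is included.

Theorem~\ref{thm:intro1} is a special case of a statement about all ambient
manifolds and all codimensions.
Let $E$ be a vector bundle of rank $c\ge2$ over a compact connected manifold $M$
of dimension $2n+c$.
Fix a section over $\partial M$ that is transverse to the zero section and has a
zero.
An extension $f$ over $M$ is \emph{taut} if it is transverse to the zero section
and the exterior of $f^{-1}(0)$ is $n$--connected relative to the normal sphere
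bundle.
For $c=2$ this is the conclusion of the Lefschetz hyperplane theorem.
Connected sum of the zero set with an unknotted $S^n\times S^n$ defines a
self-map $t$ of the space $\calR$ of taut sections.
Let $\Gamma$ be the space of continuous sections of the bundle of $1$--jets
$(v,A)$ of $E$ such that $v\ne0$ or $A$ is surjective, with the given boundary
values.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro2}
The $1$--jet map induces an isomorphism
$H_*(\calR;\Z)[t^{-1}]\cong H_*(\Gamma;\Z)$.
\end{thm}

The excluded jets have codimension $\dim M+1$.
This is one less than what the $h$--principle of Vassiliev \cite{Vas} (see also
Kupers \cite{Kup}) requires, and the $h$--principle itself fails already on
$\pi_0$.
Theorem~\ref{thm:intro2} says that tautness and stabilization restore it.
The closest earlier results are those of McDuff \cite{McD} for points, of
Cantero and Randal-Williams \cite{CRW} for surfaces in simply connected
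manifolds of dimension at least five, and of Aumonier \cite{Aum} for holomorphic
sections.
For abstract manifolds, that is in infinite codimension, the corresponding
theorems are due to Madsen and Weiss \cite{MW} and to Galatius and
Randal-Williams \cite{GRW14,GRW17}.
Embedded cobordism categories, with no connectivity condition, were treated by
Randal-Williams \cite{RW}.
Existence and uniqueness of individual taut submanifolds of codimension two go
back to Kato and Matsumoto \cite{KM}, Thomas and Wood \cite{TW} and Freedman
\cite{Fre}, and Theorem~\ref{thm:intro2} is a parametrized form of that theory.
It concerns the limit only; we do not prove a stability range, and we say nothing
about odd dimensional zero sets.

The outline of the proof is that of \cite{GMTW,GRW14,GRW17}.
We show that taut cobordisms act invertibly on stable homology
(Section~\ref{s:action}), and that the classifying space of their category is
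the space of all long sections (Section~\ref{s:model}).
The arguments of \cite{GRW14,GRW17} use the room available in $\R^\infty$, and
two ingredients replace that room here.
The first is Proposition~\ref{prop:nilpotent}: any ambient surgery of the middle
dimension near the boundary differs from $t$ by a nilpotent operator.
The second is a parametrized surgery that takes place near a disk of dimension
at most $n$ and an arc.
Neither needs more than general position.

\section{The space of taut sections}\label{s:taut}
\subsection{Notations}\label{ss:notations}
We fix $n\ge2$, $c\ge2$ and $d:=2n+c$.
Homology has integer coefficients, $D^m$ is the closed unit disk, and
$\St_k(\R^l)$ is the Stiefel manifold of $k$--frames.

A smooth section $f$ of a vector bundle $E$ of rank $c$ over a manifold $Q$ is
\emph{regular} if it is transverse to the zero section.
We then write $W$ for its zero set, $X:=Q\setminus W$, and $S\subset X$ for the
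normal sphere bundle of $W$.
Spaces of sections have the $C^\infty$--topology.
A \emph{boundary condition} is a regular section over $\partial Q$, extended
cylindrically near $\partial Q$; collars and corners are suppressed.
An \emph{isotopy}, written $\simeq$, is a path of regular sections with a fixed
boundary condition.

Two regular sections with the same zero set differ by a smooth endomorphism of
$E$, which can be taken near the identity if the sections are close.
By the isotopy extension theorem, a family of regular sections over a compact $Q$
is therefore locally obtained from one section by automorphisms of $E$ covering
diffeomorphisms of $Q$.
Conversely, isotopies of $W$ lift to isotopies of $f$.
We use this without comment, in particular to see that restriction maps and
forgetful maps are fibrations.

\begin{defn}\label{def:taut}
Let $M$ be a compact connected $d$--manifold with a bundle $E$ of rank $c$, and
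fix a boundary condition whose zero set is not empty.
A regular section over $M$ is \emph{$j$--taut} if $S\to X$ is $j$--connected,
and \emph{taut} if it is $n$--taut.
Let $\calR$ be the space of taut sections with the given boundary condition.
Let $J\subset J^1E$ consist of the jets $(v,A)$ with $v\ne0$ or $A$ surjective,
and let $\Gamma$ be the space of continuous sections of $J$ with the
corresponding boundary condition.
\end{defn}

The fiber of $J$ is the union of the open sets $\{v\ne0\}$ and
$\{A\text{ surjective}\}$, so it is homotopy equivalent to
\begin{equation}\label{eq:F}
 F_c:=S^{c-1}*\St_c(\R^d)\simeq\Sigma^c\St_c(\R^d).
\end{equation}
Since $d-c$ is even, $F_c$ is $(d-1)$--connected and $\pi_d(F_c)\cong\Z$.

\subsection{Cords and ambient surgery}\label{ss:cords}
In this subsection $f$ is a regular section over a manifold $Q$ of dimension
$w+c$. We will need $w=2n$ and $w=2n-1$.

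\begin{defn}
Let $\alpha\colon D^m\to\operatorname{int}Q$ be an embedding with
$\alpha^{-1}(W)=S^{m-1}$, whose radial derivative is nowhere tangent to $W$ on
$S^{m-1}$.
Then $\xi:=(f\circ\alpha)/(\abs{x}^2-1)$ is a nowhere zero section of
$\alpha^*E$. Put $E':=\alpha^*E/\R\xi$.
Over $S^{m-1}$, $df$ induces an epimorphism from the normal bundle of $\alpha$
to $E'$.
An \emph{$m$--cord} is such an $\alpha$ together with an extension $\phi$ of this
epimorphism over $D^m$.
\end{defn}

Near a cord there are \emph{handle coordinates}: coordinates
$(x,y,z)\in\R^m\times\R^{w+1-m}\times\R^{c-1}$ and a trivialization of $E$ in
which the cord is $\{\abs{x}\le1,\ y=z=0\}$, $\phi=dz$, and
$f=q_0:=(\abs{x}^2-1,z)$.
To obtain them, trivialize $E'$ and choose normal coordinates with $dz=\phi$ in
which $W=\{\abs{x}=1,\ z=0\}$.
Then $f=Gq_0$ for a smooth map $G$ to $\mathrm{Hom}(\R^c,E)$.
Along the cord the first column of $G$ is $\xi$, and the other columns can be
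taken to lift the trivialization of $E'$. Hence $G$ is invertible near the cord.
The choices form a contractible space, up to the action of
$O(w+1-m)\times O(c-1)$.

Let $\chi\ge0$ be an invariant bump function supported in a thin neighborhood of
the cord.
Near $\{\abs{x}\le1,\ z=0\}$ we take it to be a function of $\abs{y}^2$ alone,
equal to $1$ at $y=0$, with negative derivative wherever it is positive. Put
\begin{equation}\label{eq:q}
 q_s:=(\abs{x}^2-1+s\chi,\ z),\qquad 0\le s\le2.
\end{equation}
The zero set of $q_s$ is $\{z=0,\ \abs{x}^2=1-s\chi\}$, and $q_s$ is regular
except at the origin for $s=1$.
\emph{Surgery} on the cord replaces $q_0$ by $q_2$.
It replaces $S^{m-1}\times D^{w+1-m}\subset W$ by $D^m\times S^{w-m}$, and it is
defined, uniquely up to homotopy, on compact families of disjoint cords.
Up to isotopy it is undone by surgery on the \emph{dual} $(w+1-m)$--cord
$\{x=z=0,\ \chi\ge1/2\}$.

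A cord determines a homotopy class of maps $(D^m,S^{m-1})\to(X,S)$.
An \emph{$m$--membrane} is a map of the half disk $D^m_+$ to $X$ that takes the
round face to $S$ and the flat face to $\partial Q$.
An \emph{embedded} membrane is a half of a cord, whose flat face is a cord in
$\partial Q$.

\begin{lem}\label{lem:gp}
Let a finite set of cords of dimension $\le m$ be given.
If $2m\le w+1$, every map $(D^m,S^{m-1})\to(X,S)$ is homotopic to a cord disjoint
from them.
If $2m\le w$, homotopic $m$--cords disjoint from them are isotopic in their
complement.
The same holds for membranes, relative to the flat face.
\end{lem}
\begin{proof}
General position applies to $m$--disks in $X$ if $2m<w+c$, and to
$(m-1)$--spheres in $W$ if $2m-2<w$.
For paths of them it applies if $2m+1<w+c$ and $2m-1<w$.
The epimorphism $\phi$ is a section of a bundle over $D^m$ whose fiber is
equivalent to $\St_{c-1}(\R^{w+c-m})$, and this is $(w-m)$--connected.
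\end{proof}

We will often use two elementary facts about a composite $A\to B\to C$ that is
$i$--connected.
If $A\to B$ is $(i-1)$--connected then $B\to C$ is $i$--connected, and if
$B\to C$ is $(i+1)$--connected then $A\to B$ is $i$--connected.

\begin{lem}\label{lem:surgery}
Let $\alpha_k$ be finitely many disjoint $m$--cords in $M$, and $j\le m\le n$.
If $S\cup\bigcup\alpha_k\to X$ is $j$--connected, then surgery on them gives a
$j$--taut section.
In particular surgery on $n$--cords preserves tautness.
\end{lem}
\begin{proof}
Let $X'$ and $S'$ belong to the new section, and let $X^0$ and $S^0$ be the parts
outside the handles.
Let $A\subset X^0$ be the union of $S^0$ and push-offs of the cords in a
$y$--direction.
By general position $S^0\to S$ is $m$--connected and $X^0\to X$ is
$(m+1)$--connected, so $A\to X^0$ is $j$--connected.
The space $X'$ is obtained from $X^0$ by attaching cells of dimension
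$\ge m+c-1$, so $A\to X'$ is $j$--connected.
The push-offs are parallel to the new zero set, so $A\to X'$ factors up to
homotopy through a map $A\to S'$, and this map is $(m-1)$--connected.
Hence $S'\to X'$ is $j$--connected.
\end{proof}

\subsection{Slabs}\label{ss:slabs}
Choose disjoint $(d-1)$--disks $D,D'\subset\partial M$ on which the boundary
condition is, in suitable coordinates, a linear projection $\R^{d-1}\to\R^c$.

\begin{defn}
A \emph{slice} is a regular section $\gamma$ over $D$ that equals the linear one
near $\partial D$.
Let $\calR(\gamma)$ be defined as $\calR$ is, with the boundary condition changed
to $\gamma$ on $D$.
A \emph{slab} from $\gamma$ to $\gamma'$ is a regular section over
$D\times[a,b]$, linear near $\partial D\times[a,b]$, with \emph{bottom} $\gamma$
and \emph{top} $\gamma'$.
The last coordinate is the \emph{height}, and the \emph{critical points} of a
slab are those of the height on $W$.
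We write $V'V$ for $V$ followed by $V'$, and $\overline V$ for the mirror image
of $V$.
\end{defn}

The \emph{trace} of an $i$--cord $\beta$ in a slice is the slab
$(q_s)_{0\le s\le2}$.
It has one critical point, of index $i$, and we call it \emph{elementary}.
We recall some facts of embedded Morse theory in codimension at least two
\cite{Per,BP}.
They pass from zero sets to sections by the remarks in
Section~\ref{ss:notations}.
\begin{enumerate}[(M1)]
\item
A slab with Morse height function is isotopic to a composite of slabs without
critical points and of elementary slabs, one for each critical point, in order of
increasing index.
\item
Up to homotopy, an elementary slab of index $i$ is obtained from its bottom by
attaching an $i$--cell to $W$, the sphere bundle over that cell, and an
$(i+1)$--membrane. In total $X$ acquires one cell, of dimension $i+c-1$.
\item
If $Y$ is the trace of an $i$--cord $\beta$, then $\overline Y$ is elementary of
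index $2n-i$, and $\overline YY$ is the product slab surgered on $\beta$.
Applying this to $\overline Y$ and passing to the dual cord, we see that
$Y\overline Y$ becomes a product after surgery on an $(i+1)$--cord.
\item
If $\beta$ is null-homotopic and $i<n$, there is a slab $Y'$ with one critical
point, of index $i+1$, such that $Y'Y$ is isotopic to a product.
Indeed, by Lemma~\ref{lem:gp}, $\beta$ is isotopic to the attaching cord of the
standard cancelling pair.
\end{enumerate}

\begin{defn}
An inclusion $P\subset Q$ is \emph{$j$--taut} if $W\cap P\to W$ is
$(j-1)$--connected and $X\cap P\to X$ is $j$--connected.
A slab is \emph{$j$--taut} if the inclusion of its bottom is, and \emph{taut} if
it is $n$--taut.
\end{defn}

Since $c\ge2$ and $W\ne\emptyset$, all slabs and all regular sections over $M$
are $0$--taut.

\begin{lem}\label{lem:rules}
Let $V$ be a slab, and let $Q$ be a slab or a section over $M$ to which $V$ can
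be attached.
\begin{enumerate}[\rm(1)]
\item If all critical points of $V$ have index $\ge j$, then $V$ is $j$--taut.
\item If $V$ and $Q$ are $j$--taut, then so is $VQ$.
\item If $V$ is $(j+1)$--taut and $VQ$ is $j$--taut, then $Q$ is $j$--taut.
\item If the inclusion of a slice in $V$ is $j$--taut, then every map
$(D^j,S^{j-1})\to(X,S)$ is homotopic to a map into that slice.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from (M2).
The inclusion $Q\subset VQ$ is a pushout of the inclusion of the bottom of $V$,
so it is as taut as $V$ is; and $S$ is a sphere bundle over $W$.
Now (2) and (3) follow from the two elementary facts above.
For (4), first move the sphere into the slice, and then the disk relative to its
boundary.
\end{proof}

\subsection{Two lemmas on families}
The first lemma is a variant of \cite[Theorem~6.2]{GRW14}.
Let $P$ be a compact polyhedron.
Suppose we have a notion of \emph{family} over a compact subset of $P$, closed
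under restriction, and a notion of two families being \emph{disjoint} at a point
of $P$.
We call two families disjoint if they are so at every common point of their
domains.

\begin{lem}\label{lem:choice}
Suppose that for any $p\in P$ and any finite set of families, there is a family
over a neighborhood of $p$ that is disjoint from them.
Then, for any finite set $\mathcal F$ of families, there are finitely many
families, disjoint from each other and from $\mathcal F$, whose domains have
interiors covering $P$.
\end{lem}
\begin{proof}
We cover a subpolyhedron $P'$ by induction on $k=\dim P'$.
Triangulate $P'$ so finely that each $k$--simplex $\sigma$ lies in the interior
of the domain of a family $F_\sigma$ disjoint from $\mathcal F$.
By induction, cover the $(k-1)$--skeleton by families disjoint from each other,
from $\mathcal F$ and from all the $F_\sigma$.
The uncovered parts of the $k$--simplices are disjoint compact sets.
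Restrict the $F_\sigma$ to disjoint neighborhoods of them.
\end{proof}

The second lemma is the homology fibration theorem.

\begin{lem}[{\cite{McS}, \cite[Section~6]{ERW}}]\label{lem:fibration}
Let $A_*\to B_*$ be a map of semi-simplicial spaces.
Suppose that every face map induces homology isomorphisms between the homotopy
fibers of the maps $A_l\to B_l$.
Then, over any point of $B_0$, the map from the homotopy fiber of $A_0\to B_0$ to
that of $\abs{A_*}\to\abs{B_*}$ is a homology isomorphism.
\end{lem}

\section{The action of taut slabs on stable homology}\label{s:action}
For an $n$--cord $\beta$ in $D$ or $D'$ with trace $Y$, let
$\sigma_\beta\colon\calR(\gamma)\to\calR(\gamma)$ attach $\overline YY$ and
reparametrize a collar.
Fix a null-homotopic $n$--cord $\tau$ in $D'$ and put $t:=\sigma_\tau$.
By Lemma~\ref{lem:gp}, this is connected sum with an unknotted $S^n\times S^n$.
Define
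\[
 H(\gamma):=H_*(\calR(\gamma))[t^{-1}]
 =\colim\bigl(H_*(\calR(\gamma))\xrightarrow{t}H_*(\calR(\gamma))\xrightarrow{t}\dotsb\bigr).
\]
Attaching a taut slab $V$ along $D$ commutes with $t$, and so induces
$V_*\colon H(\gamma)\to H(\gamma')$.
We call $V$ \emph{invertible} if $V_*$ is an isomorphism.
In this section we prove the following.

\begin{thm}\label{thm:invertible}
Every taut slab is invertible.
\end{thm}

\subsection{Spaces of cords}
Let $f$ be a taut section over $M$, and let $O$ be a finite set of disjoint
$n$--cords.
For a finite set $I$, let $\T_I$ be the space of $I$--indexed tuples of
$n$--cords that are disjoint from each other and from $O$.
Forgetting cords makes $I'\mapsto C_*(\T_{I'})$, $I'\subset I$, a cube of chain
complexes.
The next estimate is of the kind used by Weiss \cite{Wei} in embedding calculus.

\begin{lem}\label{lem:cube}
The total homotopy fiber of this cube has no homology in degrees less than
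$\abs{I}/2$.
\end{lem}
\begin{proof}
Let $\T$ be the space of single $n$--cords disjoint from $O$.
It is connected, by tautness and Lemma~\ref{lem:gp}.
Let $a_1,\dotsc,a_r\in\T$ be disjoint, $r\ge1$, and let $U_i\subset\T$ be the
open set of cords that miss $a_i$.
A cord can meet $a_i$ in the interior, which happens in codimension $d-2n\ge2$,
or on the boundary, which happens in codimension $2n-2(n-1)=2$.
The $a_i$ can be perturbed independently.
So a family of dimension less than $2r$ can be perturbed so that no member meets
all the $a_i$, and $(\T,\bigcup U_i)$ is $(2r-1)$--connected.
This pair computes the total cofiber of the $r$--cube of intersections of the
$U_i$. Therefore
\begin{equation}\label{eq:obstacles}
 \text{the total fiber of }\ K\mapsto C_*\Bigl(\bigcap_{i\in K}U_i\Bigr)\
 \text{ has no homology in degrees }<r.
\end{equation}

We argue by induction on $\abs{I}$, for all $O$ at once.
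The case $I=\emptyset$ is trivial.
Otherwise choose $0\in I$.
For a partition $I\setminus\{0\}=I_1\sqcup I_2\sqcup I_3$ define a cube as
follows.
Its vertex at $I'\subset I$ is the space of tuples in $\T$ indexed by
$I'\cup I_1$, such that
\begin{itemize}
\item the cords with nonzero indices are pairwise disjoint, and
\item if $0\in I'$, the cord $0$ misses the cords indexed by
$I'\cap(I_1\cup I_2)$.
\end{itemize}
The edge in a direction $i\in I_1$ is an inclusion, and every other edge forgets
a cord.
Let $C(I_1,I_2,I_3)$ be the total fiber of the chains on this cube.
The cube of the lemma is the one with $I_2=I\setminus\{0\}$.

The edge in a direction $i\in I_2$ is a composite: first drop the condition that
the cords $0$ and $i$ be disjoint, and then forget the cord $i$.
Hence there is a fiber sequence
\[
 C(I_1\cup i,\,I_2\setminus i,\,I_3)\to C(I_1,I_2,I_3)\to
 C(I_1,\,I_2\setminus i,\,I_3\cup i),
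\]
and it suffices to treat $I_2=\emptyset$.
In that case, recording the cords indexed by $I_1$ makes the cube a locally
trivial bundle of cubes over $\T_{I_1}$.
Its fiber is the product of two cubes.

The first, with directions $\{0\}\cup I_1$, involves only the cord $0$.
If $I_1=\emptyset$, its total fiber is the reduced chain complex of $\T$.
If $I_1\ne\emptyset$, the face without the cord $0$ is constant, and
\eqref{eq:obstacles} applies to the other face.
In both cases there is no homology below degree $\max(1,\abs{I_1})$.
The second is the cube of the lemma for $I_3$, with $O$ enlarged by the cords
indexed by $I_1$.
By induction it has no homology below degree $\abs{I_3}/2$.
Finally $\max(1,\abs{I_1})+\abs{I_3}/2\ge\abs{I}/2$, and the K\"unneth theorem
and the Serre spectral sequence complete the proof.
\end{proof}

\begin{prop}\label{prop:nilpotent}
For every $n$--cord $\beta$ in a slice $\gamma$, we have
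$(\sigma_\beta-t)^{2j+1}=0$ on $H_j(\calR(\gamma))$.
Consequently $\sigma_\beta$ is an automorphism of $H(\gamma)$.
\end{prop}
\begin{proof}
Put $N=2j+1$ and $I=\{1,\dotsc,N\}$.
Represent a class by a cycle $z$ of sections that are cylindrical on a fixed
collar.
Place copies $\beta_i$ and $\tau_i$ of $\beta$ and $\tau$ at $N$ different depths
in this collar.
Let $\widetilde\T_I\to\calR(\gamma)$ be the bundle with fiber $\T_I$, for
$O=\emptyset$.
For $K\subset I$ let $z_K$ be the lift of $z$ to $\widetilde\T_I$ whose $i$-th
cord is $\beta_i$ if $i\in K$, and $\tau_i$ otherwise.
The cycle
\[
 \tilde z:=\sum_{K\subset I}(-1)^{N-\abs{K}}z_K
\]
is sent to zero, as a chain, by forgetting any one cord.
So it comes from a $j$--cycle in the total fiber of
$I'\mapsto C_*(\widetilde\T_{I'})$.
By Lemma~\ref{lem:cube} and the Serre spectral sequence, this total fiber has no
homology in degree $j<N/2$.
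Hence $\tilde z$ is null-homologous.

Surgery on all $N$ cords defines a homomorphism
$H_j(\widetilde\T_I)\to H_j(\calR(\gamma))$, by Lemma~\ref{lem:surgery}.
By (M3) it takes $[z_K]$ to $\sigma_\beta^{\abs{K}}t^{N-\abs{K}}[z]$.
Since $\sigma_\beta$ and $t$ commute, it takes $[\tilde z]$ to
$(\sigma_\beta-t)^N[z]$.
\end{proof}

\subsection{Elementary slabs}
A slab $V$ without critical points is invertible, because folding the height
coordinate gives isotopies from $\overline VV$ and $V\overline V$ to products.
The induction in the next proof is modelled on one in \cite{GRW17}.

\begin{prop}\label{prop:elementary}
Every elementary slab of index $j\ge n$ is invertible.
\end{prop}
\begin{proof}
Let $Y$ be such a slab, from $\gamma$ to $\gamma'$.
If $j=n$, then $\overline YY$ and $Y\overline Y$ are invertible by
Proposition~\ref{prop:nilpotent}, and hence so is $Y$.

Let $j>n$, and assume the result for $j-1$.
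The slab $\overline Y$ is the trace of a cord $\beta_0$ in $\gamma'$, of
dimension $i=2n-j<n$.
Let $\beta_1,\beta_2,\dotsc$ be disjoint translates of $\beta_0$ along a ray in
the $y$--coordinates, with disjoint handles.
For a finite set $I\subset\{0,1,\dotsc\}$, let $\gamma_I$ be the result of
surgery on the $\beta_k$, $k\in I$.
Let $\calP_I$ be the space of $f\in\calR(\gamma')$ equipped with disjoint
embedded $(i+1)$--membranes whose flat faces are these $\beta_k$.

Thicken the membranes to half balls with handle coordinates.
The space of disjoint embeddings of half balls, with trivializations of $E$ and
prescribed along the flat faces, is contractible.
So we may take the half balls to be standard ones in a collar, where they form
elementary slabs of index $j$.
By Lemma~\ref{lem:rules}(2) and (3), $f$ is taut if and only if its restriction
to the rest of $M$ is.
Thus $\calP_I\simeq\calR(\gamma_I)$.
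Under these equivalences the forgetful map $\calP_{I\cup k}\to\calP_I$ attaches
the mirror image of the trace of $\beta_k$.
In particular $\calP_{\{0\}}\to\calP_\emptyset$ attaches $Y$.

If $I\ne\emptyset$, then $\beta_k$ is null-homotopic in $\gamma_I$, since it can
be translated until it is parallel to the zero set in the nearest surgered
handle.
By the mirror image of (M4), the slab attached by $\calP_{I\cup k}\to\calP_I$ has
a right inverse with one critical point, of index $2n-i-1=j-1$.
So it is invertible by induction.

The $\calP_I$ with $I\ne\emptyset$ form a semi-simplicial space $\calP_*$ over
the infinite simplex, and $t$ acts on it.
By Lemma~\ref{lem:fibration}, $\calP_{\{0\}}\to\abs{\calP_*}$ is an isomorphism
on homology with $t$ inverted.
It remains to see that $\abs{\calP_*}\to\calR(\gamma')$ is a weak equivalence.

For any taut $f$ each $\beta_k$ is null-homotopic in $M$.
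By Lemma~\ref{lem:gp}, given finitely many membranes, there is an embedded
membrane with a new index $k$ that misses all of them, and it extends to the
sections near $f$.
Now take a map $D^l\to\calR(\gamma')$ with a lift to $\abs{\calP_*}$ over
$S^{l-1}$.
After discarding small barycentric coordinates, the lift is given by finitely
many families of membranes over compact sets.
Lemma~\ref{lem:choice} covers $D^l$ by further families, disjoint from these and
from each other.
A partition of unity gives a lift over $D^l$, and over $S^{l-1}$ it is linearly
homotopic to the given one.
\end{proof}

\subsection{General taut slabs}
\begin{proof}[Proof of Theorem~\ref{thm:invertible}]
Let $V$ be a taut slab with Morse height function, and let $j$ be the smallest
index of a critical point.
If $j\ge n$, or if there is no critical point, then $V$ is invertible by (M1) and
Proposition~\ref{prop:elementary}.
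Let $j<n$.
We find a taut slab that is invertible if and only if $V$ is, and that has fewer
critical points of index $j$ and none of smaller index.
Repeating this proves the theorem.

By (M1), and ignoring a slab without critical points, we may write $V=V'Y$ with
$Y$ elementary of index $j$.
The slab $V\overline Y=V'Y\overline Y$ is taut.
By (M3), surgery on a $(j+1)$--cord turns it into $V'$.
By Lemmas~\ref{lem:rules}(4) and \ref{lem:gp}, this cord is isotopic to a cord of
the bottom slice, pushed into a collar.
If $Z$ is the trace of the latter, then (M3) gives
\begin{equation}\label{eq:trade}
 V'\simeq V\,\overline Y\,\overline Z\,Z .
\end{equation}
Here $Z$ has index $j+1$, and $\overline Y$ and $\overline Z$ have index $\ge n$.
If $j+1=n$, all three are invertible, and $V'$ is the required slab.

Let $j+1<n$, and put $V'':=V\overline Y\,\overline Z$.
This slab is taut, and it is invertible if and only if $V$ is.
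By \eqref{eq:trade} we have $V'\overline Z\simeq V''Z\overline Z$.
So, by (M3), $V''$ is obtained from $V'\overline Z$ by surgery on a
$(j+2)$--cord.
Order the critical points of $V'\overline Z$ by index, and take the slice that
separates the indices $\le j+1$ from the indices $\ge j+2$.
Seen from this slice, the critical points below it have index
$\ge2n-j-1\ge j+2$.
Hence the inclusion of the slice is $(j+2)$--taut, and since $j+2\le n$ the cord
can be isotoped into it.
Surgery there adds only two critical points, of indices $j+2$ and $2n-j-2$, both
larger than $j$.
Thus $V''$ is isotopic to a slab of the required kind.
\end{proof}

\section{Manifold space model of the classifying space of taut slabs}\label{s:model}
\subsection{The spaces of long sections}
Let $L$ be one of the two noncompact manifolds
\[
 L_0:=D\times(0,\infty),\qquad L_1:=M\cup_D(D\times[0,\infty)).
\]
Let $\Psi(L)$ be the space of all regular sections over $L$ with the evident
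boundary condition.
A height $a>0$ is \emph{regular for} $f\in\Psi(L)$ if $f$ restricts to a slice at
height $a$.
In $L_1$, the part below height $a$ is called the \emph{initial piece}; it is a
copy of $M$.

\begin{defn}
An $l$--simplex of the semi-simplicial space $\D^j_*(L)$ is a pair
$(a_0<\dotsb<a_l;f)$ in which the $a_i$ are regular for $f\in\Psi(L)$, the slabs
between them are $j$--taut and, if $L=L_1$, the initial piece below $a_0$ is
$j$--taut.
The heights are given the discrete topology, and the face maps omit heights.
\end{defn}

The realization $\abs{\D^n_*(L_0)}$ is the classifying space of the category of
taut slabs, in the form of the poset models of \cite{GRW10,MS}.

\begin{thm}\label{thm:model}
The forgetful map $\abs{\D^n_*(L)}\to\Psi(L)$ is a weak homotopy equivalence.
\end{thm}

For $\D^0_*(L)$ in place of $\D^n_*(L)$ this is the standard argument of
\cite[Theorem~3.10]{GRW10}: regular heights exist by Sard's theorem and stay
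regular for nearby sections, and any two lifts are linearly homotopic.
We therefore fix $1\le m\le n$ and show that
$\abs{\D^m_*(L)}\to\abs{\D^{m-1}_*(L)}$ is a weak equivalence.

\subsection{Surgery data}
\begin{lem}\label{lem:membranes}
Let $Q$ be an $(m-1)$--taut slab.
There are finitely many homotopy classes of $m$--membranes, with flat faces in
the bottom, that have the following property.
For any disjoint embedded representatives, replacing $q_0$ by $q_2$ near them
gives an $m$--taut slab.
\end{lem}
\begin{proof}
Apply (M1), and let $Q^\flat\subset Q$ be the part that contains the critical
points of index $\le m-1$.
The inclusion $Q^\flat\subset Q$ is $m$--taut.
By (M2), $Q^\flat$ is built from the bottom by attaching membranes of dimension
$\le m$, together with the cells of $W$ under their round faces and the sphere
bundles over those cells.
As $Q$ is $(m-1)$--taut, the membranes of dimension $\le m-1$ can be homotoped
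into the bottom one after another, first the round face and then the interior.
The homotopy of a round face projects to $W$ and lifts to the sphere bundle.
After this the $m$--membranes have their flat faces in the bottom.
We take their classes.

Choose disjoint embedded representatives, and let $P$ be the union of their half
handles and a collar of the bottom.
We have shown that $X\cap Q^\flat\to X$ factors through $X\cap P$ up to homotopy,
relative to the bottom.
So $X\cap P\to X$ is surjective on $\pi_i$ for $i\le m$.
It is injective for $i<m$.
Indeed, $X\cap P$ is obtained from the bottom by attaching cells of dimension
$m+c-2\ge m$, so an element of the kernel comes from the bottom, and it dies
already in $X\cap Q^\flat$.
The same argument applies to $W$, one degree lower.
Hence $P\subset Q$ is $m$--taut.

Let $Q'$ be the closure of $Q\setminus P$, and put $P':=P\cap Q'$.
Seen from $P'$, the critical points of $P$ have index $2n+1-m\ge m+1$.
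So $P'\subset P$ and $Q'\subset Q$ are $(m+1)$--taut, and it follows that
$P'\subset Q'$ is $m$--taut.
The surgery does not change $Q'$.
It makes $P$ a product, because the zero set of $q_2$ in a half handle is
$D^m_+\times S^{2n-m}$.
\end{proof}

Let $(A;f)$ be a simplex of $\D^{m-1}_*(L)$, where $A=\{a_0<\dotsb<a_l\}$, and
let $R>a_l+2$.

\begin{defn}\label{def:data}
A \emph{tethered cord} is an $m$--cord $\alpha$ in $L$, together with an arc in
$X$ that leaves the center $\alpha(0)$ in a $z$--direction, does not meet
$\alpha$ again, and ends above height $R$.
We require that the center lie at no height in $A$, and that
\begin{itemize}
\item each slice of $A$ below the center miss the arc, and meet $\alpha$
transversely in a disk $\{x_1=\text{const}<0\}$;
\item each slice of $A$ above the center miss $\alpha$, and meet the arc
transversely in one point.
\end{itemize}
If $L=L_0$, we only require $\alpha$ to be defined on a part
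$\{x_1\ge\text{const}\}$ of the disk that reaches below $a_0$.

A \emph{surgery datum} is a finite set of disjoint tethered cords with two
properties.
For each $i\ge1$, the cords centered in the slab between $a_{i-1}$ and $a_i$ meet
it in membranes as in Lemma~\ref{lem:membranes}.
If $L=L_1$, the cords centered in the initial piece satisfy the hypothesis of
Lemma~\ref{lem:surgery} there, with $j=m$.
\end{defn}

\begin{lem}\label{lem:data}
A surgery datum exists, and it can be chosen disjoint from any finite set of
tethered cords.
\end{lem}
\begin{proof}
Choose the membranes of Lemma~\ref{lem:membranes} in each slab.
The flat face of a membrane is a map $(D^{m-1},S^{m-2})\to(X,S)$.
By Lemma~\ref{lem:rules}(4) it can be homotoped down through each lower slab in
turn.
If $L=L_1$, it is then null-homotopic in the initial piece, which is
$(m-1)$--taut.
These homotopies extend the membrane to a disk.
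In the initial piece $(X,S)$ is an $(m-1)$--connected finite pair, so finitely
many $m$--disks make it $m$--connected.
Apply general position as in Lemma~\ref{lem:gp}, first in the slices and then
between them, to make all the disks into disjoint cords.
The arcs exist because $X$ is connected in each slab and in the initial piece,
and generic arcs miss each other and the cords.
\end{proof}

\subsection{The parametrized surgery}
As in \cite{GMTW,GRW14}, the singular moment of a surgery will be hidden at
infinity.
Given a tethered cord, choose handle coordinates in which the height is a
function of $x_1$ near each lower slice.
Take a ball around the center so small that it misses the zero sets of $q_0$ and
$q_2$, and drag it along the arc.
We do this in such a way that the origin arrives above height $R$, and that on
$\{z=0\}$, near each upper slice, the height is a decreasing function of
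$\abs{(x,y)}$.
The dragging is an ambient isotopy supported in $X$, so it is covered by
automorphisms of $E$ that preserve $f$.
We thus still have coordinates in which $f=q_0$.

Let $f_s$ be the section obtained by replacing $q_0$ with $q_s$ in these
coordinates.
It is regular below height $R$ for \emph{every} $s\in[0,2]$.
The zero set of $f_2$ is the result of surgery on the original cord.

\begin{lem}\label{lem:move}
Let $j\le m$, and let $Q$ be a slab or an initial piece whose ends are at heights
close to elements of $A$.
If $Q$ is $j$--taut for $f$, then it is $j$--taut for $f_s$ whenever its ends are
regular for $f_s$.
\end{lem}
\begin{proof}
Let $s$ increase from $0$.
The isotopy type of $Q$ changes only when a critical point of the height crosses
one of its ends.
By \eqref{eq:q}, the critical points near the slices are the following.
\begin{enumerate}[(a)]
\item
For $s<1$, the point $x=(-\sqrt{1-s},0,\dotsc,0)$, $y=0$.
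It has index $2n+1-m$, and it rises through the lower slices.
\item
For $s<1$, the sphere $\{y=0\}$.
It is a Morse--Bott maximum of index $2n+1-m$, and it rises through the upper
slices.
\item
For $s>1$, the sphere $\{x=0\}$.
It is a Morse--Bott maximum of index $m$, and it descends through the upper
slices.
\end{enumerate}
When one of these enters $Q$, at either end, $Q$ is composed with a slab whose
critical points have index $\ge m$ after a perturbation.
This preserves $j$--tautness by Lemma~\ref{lem:rules}(1) and (2).
When (a) or (b) leaves through the top, $j$--tautness is preserved by
Lemma~\ref{lem:rules}(3), since $2n+1-m\ge m+1$.
The only other event is that (c) leaves through the bottom.
Then both ends of $Q$ are upper slices, and afterwards the zero sets of $f_s$ and
$f$ agree in $Q$.
\end{proof}

The proof uses $f$ only near the tethered cord.
So Lemma~\ref{lem:move} can be applied to disjoint tethered cords one after
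another, each with its own value of $s$.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $P$ be a disk, and consider a map
\[
 (P,\partial P)\to\bigl(\abs{\D^{m-1}_*(L)},\abs{\D^m_*(L)}\bigr),\qquad
 p\mapsto\Bigl(\sum_a\lambda_a(p)\,a\,;\,f_p\Bigr).
\]
Only finitely many heights $a$ occur, and we fix $R$ with $R-2$ larger than all
of them.
Choose $\kappa>0$ so small that the sets
\[
 A'_p:=\{a\mid\lambda_a(p)>2\kappa\}\subset A_p:=\{a\mid\lambda_a(p)\ge\kappa\}
\]
are never empty.
By a linear homotopy, replace the weights with ones supported on $A'_p$.

We have $A_q\subset A_p$ for $q$ near $p$.
By isotopy extension, preserving heights near the slices, a surgery datum for
$(A_p;f_p)$ extends to a family of data for $(A_p;f_q)$, with $q$ near $p$.
By Lemmas~\ref{lem:data} and \ref{lem:choice}, there are finitely many pairwise
disjoint families of this kind, over compact sets $P_i$ whose interiors cover
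$P$.
Choose handles for them, continuous in $p$, and so thin that they remain disjoint
after being dragged along the arcs.
Choose functions $\theta_i\colon P\to[0,1]$ supported in the interiors of the
$P_i$, with $\max_i\theta_i=1$ everywhere.
For $u\in[0,1]$, let $f_{p,u}$ be obtained from $f_p$ by using the parameter
$s=2u\theta_i(p)$ on all the cords of the $i$-th family.

Next we cut off the ends.
Choose $\epsilon>0$ so small that, for all $p$, the heights within $3\epsilon$ of
$A_p$ are regular for $f_p$, the handles have the prescribed form at these
heights, and in $L_0$ the cords reach below $\min A_p-3\epsilon$.
There is a continuous function $\rho$ with
$\min A_p\le\rho(p)\le\min A'_p$.
For example, take $\rho(p)=\min_a\bigl(a+C\eta(\lambda_a(p))\bigr)$, where $C$ is
large and $\eta\ge0$ equals $1$ on $[0,\kappa]$ and $0$ on $[2\kappa,1]$.
The section $f_{p,u}$ is defined and regular at the heights in
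$(\rho(p)-2\epsilon,R)$ if $L=L_0$, and everywhere below $R$ if $L=L_1$.
Identify this region with $L$ by stretching its ends, fixing the heights in
$[\rho(p)-\epsilon,R-1]$.
This makes $f_{p,u}$ a continuous family in $\Psi(L)$.
For $u=0$ it is homotopic to the original family, by a homotopy that changes
neither the slabs nor the initial pieces in use.

Call a height $b$ \emph{allowed} at $(p,u)$ if it is within $\epsilon$ of $A'_p$
and is regular for $f_{p,u}$.
This is an open condition on $(p,u)$, and allowed heights exist by Sard's
theorem.
By Lemma~\ref{lem:move}, the slabs and initial pieces bounded by allowed heights
are $(m-1)$--taut, and they are $m$--taut if $p\in\partial P$.

They are also $m$--taut if $u=1$.
To see this, pick $i$ with $\theta_i(p)=1$.
Each slab or initial piece between consecutive slices of the $i$-th datum is made
$m$--taut by the cords of that datum that are centered in it, by
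Lemmas~\ref{lem:membranes} and \ref{lem:surgery}.
It stays $m$--taut when the other cords of that datum are used, by
Lemma~\ref{lem:move}.
Composites of these pieces are $m$--taut, and the remaining data preserve this,
again by Lemma~\ref{lem:move}.

Finally, choose a partition of unity on $P\times[0,1]$ subordinate to the allowed
heights, and extending the given weights at $u=0$.
It defines a homotopy of maps of pairs that ends in $\abs{\D^m_*(L)}$.
Hence all the relative homotopy groups vanish.
\end{proof}

\section{The stable homology and the classifying space}\label{s:main}
\subsection{The stable $h$--principle}
Let $\Gamma(L)$ be the space of continuous sections of $J$ over $L$ with the
evident boundary condition.
We use the following theorem of Gromov \cite[Section~2.2.2]{Gro} (see
\cite[Section~1.1]{Kup} for this formulation): for an open differential relation
invariant under diffeomorphisms, on a manifold with no compact component, the jet
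map from solutions to formal solutions is a weak equivalence, relative to any
boundary condition.
The proof proceeds one handle at a time, and $E$ is trivial on each handle.
Since $J$ is open and invariant under all local automorphisms of $E$, we obtain
weak equivalences
\begin{equation}\label{eq:gromov}
 \Psi(L_0)\xrightarrow{\ \sim\ }\Gamma(L_0),\qquad
 \Psi(L_1)\xrightarrow{\ \sim\ }\Gamma(L_1).
\end{equation}

The map $t$ is defined on $\Gamma$ as well, by attaching the jet of the same slab
along $D'$.
There it is a homotopy equivalence, because that jet is a loop of sections of $J$
over $D'$, and the loop can be run backwards.

\begin{thm}\label{thm:main}
The jet map induces an isomorphism
\[
 H_*(\calR)[t^{-1}]\xrightarrow{\ \cong\ }H_*(\Gamma)[t^{-1}]\cong H_*(\Gamma).
\]
\end{thm}
\begin{proof}
Consider the restriction $\D^n_*(L_1)\to\D^n_*(L_0)$.
On $l$--simplices we may discard the part of a section above $a_l$, and in $L_0$
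also the part below $a_0$.
This does not change weak homotopy types: make the section cylindrical at these
heights and stretch the cylinders to the ends, as in
\cite[Theorem~3.9]{GRW10}.
The restriction then becomes a fibration, with fiber equivalent to
$\calR(\gamma)$, where $\gamma$ is the slice at $a_0$.
On these fibers the face map $d_0$ attaches a taut slab, and the other face maps
are the identity.

The map $t$ acts on $\D^n_*(L_1)$ over $\D^n_*(L_0)$.
Pass to its mapping telescope.
By Theorem~\ref{thm:invertible}, all the face maps now induce homology
isomorphisms on homotopy fibers.
By Lemma~\ref{lem:fibration}, the telescope of $\calR$ maps by a homology
isomorphism to the telescope of the homotopy fiber of
$\abs{\D^n_*(L_1)}\to\abs{\D^n_*(L_0)}$ over the linear section.
By Theorem~\ref{thm:model} and \eqref{eq:gromov}, this homotopy fiber is that of
$\Gamma(L_1)\to\Gamma(L_0)$, which is $\Gamma$.
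The resulting map from $\calR$ extends a section cylindrically and takes its jet,
so it is the map in the statement.
\end{proof}

\subsection{The monoid of long taut submanifolds}
Let $\M_c$ be the space of pairs $(T,f)$, where $T\ge0$ and
$f\colon\R^d\to\R^c$ is a regular map that equals the projection to the last $c$
coordinates outside $[0,T]\times D^{d-1}$ and is taut on this box.
Juxtaposition in the first coordinate makes $\M_c$ a topological monoid.
It preserves tautness because $S\to X$ is a homotopy equivalence on the face
along which two boxes are glued.
The monoid is homotopy commutative, since the zero set of the projection has
dimension $2n\ge2$.

\begin{cor}\label{cor:monoid}
$B\M_c$ is weakly equivalent to $\Omega^{d-1}\Sigma^c\St_c(\R^d)$.
The group completion of $\pi_0\M_c$ is infinite cyclic, generated by $t$.
\end{cor}
\begin{proof}
The space $\M_c$ is equivalent to $\calR$ for $M=D^d$, and $t$ is multiplication
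by an element.
The jet map is a homomorphism from $\M_c$ to the analogous monoid $\mathcal G$ of
sections of $J$.
This is the Moore loop space of a space equivalent to $\Omega^{d-1}F_c$, which is
connected by \eqref{eq:F}.
By Theorem~\ref{thm:main}, $H_*(\M_c)[t^{-1}]\to H_*(\mathcal G)$ is a ring
isomorphism.
In particular every element of $\pi_0\M_c$ is a unit in the source.
So the source is $H_*(\Omega B\M_c)$, by the group completion theorem \cite{McS}.
A loop map that is a homology isomorphism is a weak equivalence, and therefore
$B\M_c\simeq B\mathcal G\simeq\Omega^{d-1}F_c$.

It follows that the group completion of $\pi_0\M_c$ is $\pi_d(F_c)\cong\Z$.
Let $W$ be the zero set in the box.
The union of $W$ and a disk bounds the preimage of a generic ray, so its Euler
characteristic $e$ is even.
Hence $(-1)^n(e-2)/2$ defines a homomorphism to $\Z$, and it takes $t$ to $1$.
\end{proof}

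\begin{cor}
For any $M$ as in Definition~\ref{def:taut}, taut sections exist, and any two of
them become isotopic after suitable powers of $t$ are applied.
\end{cor}
\begin{proof}
Since $F_c$ is $(d-1)$--connected, $\Gamma$ is not empty, and up to homotopy any
two of its points differ by an element of $\pi_d(F_c)$ inserted near $D'$.
This group is generated by $t$.
Now apply Theorem~\ref{thm:main} to $H_0$.
\end{proof}

Finally let $c=2$.
Let $\M$ be the monoid of pairs $(T,W)$, where $W^{2n}\subset\R^{2n+2}$ is taut
in the sense of Section~\ref{s:intro} and is linear outside $[0,T]\times D^{d-1}$.

\begin{cor}\label{cor:codim2}
Put $F=S^{2n+2}\vee S^{2n+3}\vee S^{4n+3}$. Then
\[
 B\M\simeq\Omega^{2n+1}F,\qquad
 \colim_{g\to\infty}H_*(\U_g)\cong H_*(\Omega^{2n+2}_0F).
\]
In particular $\colim_gH_1(\U_g)\cong\Z\oplus\Z/2$.
Moreover $\colim_gH_*(\U_g;\Q)$ is the free graded commutative algebra with
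$\dim\mathfrak L_{k+2n+1}$ generators in each degree $k>0$, where $\mathfrak L$
is the free graded Lie algebra on three generators of degrees $2n+1$, $2n+2$ and
$4n+2$.
\end{cor}
\begin{proof}
We first compare the two notions of tautness, working in the box.
In both cases $S\cong W\times S^1$.
If $W$ is $(n-1)$--connected and $\pi_iX\cong\pi_iS^1$ for $i\le n$, then
$S\to X$ is $n$--connected.
Conversely, let $S\to X$ be $n$--connected.
Then so is the inclusion of $W$ in the box, and hence $W$ is $(n-1)$--connected.
So $\pi_iX\cong\pi_iS^1$ for $i<n$, and $\pi_nX$ is a quotient of $\pi_nW$ on
which the meridian acts trivially.
The Wang sequence of the infinite cyclic cover then embeds $\pi_nX$ in $H_n(X)$,
and $H_n(X)\cong H_{n-1}(W)=0$ by duality.

Taking zero sets is thus a homomorphism $\M_2\to\M$, and it is a fibration.
The inclusion of $GL_2^+(\R)$ in the space of degree one self-maps of the circle
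is a homotopy equivalence.
So the fiber over $W$ is equivalent to the space of maps $X\to S^1$ that are
prescribed on the boundary of the box.
This space is contractible, because that part of $X$ is connected and carries
$H^1(X)\cong\Z$ isomorphically.
Hence $\M_2\to\M$ is a weak equivalence.

Next we identify $F_2=\Sigma^2\St_2(\R^{2n+2})$.
The Stiefel manifold is an $S^{2n}$--bundle over $S^{2n+1}$ with a section, so it
is $(S^{2n}\vee S^{2n+1})\cup e^{4n+1}$.
It is also the link in $S^{4n+3}$ of the complex quadric $\sum z_i^2=0$, and so
it has trivial normal bundle there.
The Pontryagin--Thom collapse gives a map $S^{4n+3}\to F_2$ of degree one on the
top cell.
Therefore $F_2\simeq F$.

The first two assertions now follow from Corollary~\ref{cor:monoid} and
Theorem~\ref{thm:main}, since $\U_g$ is the component of $t^g$ and $t$ generates
$\pi_0\Omega^{2n+2}F$.
Finally $H_1(\Omega_0^{2n+2}F)\cong\pi_{2n+3}F\cong\Z/2\oplus\Z$.
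The rational statement follows from the Milnor--Moore theorem and the isomorphism
$\pi_*(\Omega F)\otimes\Q\cong\mathfrak L$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aum} A.~Aumonier, \emph{An $h$-principle for complements of
discriminants}, arXiv:2112.00326.
\bibitem{BP} M.~Borodzik and M.~Powell, \emph{Embedded Morse theory and relative
splitting of cobordisms of manifolds}, J. Geom. Anal. 26 (2016).
\bibitem{Bud} R.~Budney, \emph{Little cubes and long knots}, Topology 46 (2007).
\bibitem{CRW} F.~Cantero and O.~Randal-Williams, \emph{Homological stability for
spaces of embedded surfaces}, Geom. Topol. 21 (2017).
\bibitem{ERW} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces},
Algebr. Geom. Topol. 19 (2019).
\bibitem{Fre} M.~Freedman, \emph{Uniqueness theorems for taut submanifolds},
Pacific J. Math. 62 (1976).
\bibitem{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The
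homotopy type of the cobordism category}, Acta Math. 202 (2009).
\bibitem{GRW10} S.~Galatius and O.~Randal-Williams, \emph{Monoids of moduli
spaces of manifolds}, Geom. Topol. 14 (2010).
\bibitem{GRW14} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of
high-dimensional manifolds}, Acta Math. 212 (2014).
\bibitem{GRW17} S.~Galatius and O.~Randal-Williams, \emph{Homological stability
for moduli spaces of high dimensional manifolds. II}, Ann. of Math. 186 (2017).
\bibitem{Gro} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.
\bibitem{Iri} D.~Irikura, \emph{Infinite-dimensionality of the rational homotopy
groups of the space of long embeddings of codimension 2}, arXiv:2606.01903.
\bibitem{KM} M.~Kato and Y.~Matsumoto, \emph{Simply connected surgery of
submanifolds in codimension two, I}, J. Math. Soc. Japan 24 (1972).
\bibitem{Kup} A.~Kupers, \emph{Three applications of delooping to
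$h$-principles}, Geom. Dedicata 202 (2019).
\bibitem{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann
surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).
\bibitem{McD} D.~McDuff, \emph{Configuration spaces of positive and negative
particles}, Topology 14 (1975).
\bibitem{McS} D.~McDuff and G.~Segal, \emph{Homology fibrations and the
``group-completion'' theorem}, Invent. Math. 31 (1976).
\bibitem{MS} S.~Moriya and K.~Sakai, \emph{The space of short ropes and the
classifying space of the space of long knots}, Algebr. Geom. Topol. 18 (2018).
\bibitem{Mos} J.~Mostovoy, \emph{Short ropes and long knots}, Topology 41 (2002).
\bibitem{Per} B.~Perron, \emph{Pseudo-isotopies de plongements en codimension 2},
Bull. Soc. Math. France 103 (1975).
\bibitem{RW} O.~Randal-Williams, \emph{Embedded cobordism categories and spaces
of submanifolds}, Int. Math. Res. Not. (2011).
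\bibitem{TW} E.~Thomas and J.~Wood, \emph{On manifolds representing homology
classes in codimension 2}, Invent. Math. 25 (1974).
\bibitem{Vas} V.~A.~Vassiliev, \emph{Complements of discriminants of smooth maps:
topology and applications}, Amer. Math. Soc., 1992.
\bibitem{Wei} M.~Weiss, \emph{Homology of spaces of smooth embeddings},
Q. J. Math. 55 (2004).
\end{thebibliography}

\end{document}
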